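# The sharp square-root law for the Willmore energy of surfaces confined to a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Röger proved that the least Willmore energy of an embedded sphere of area $4\pi+\delta$ in the unit ball exceeds $4\pi$ by an amount comparable to $\sqrt\delta$. We find the exact constant and the asymptotic shape of almost minimizers. Both results hold at every threshold $4\pi k$ and, for $k\ge2$, in every genus. We also extend the square-root lower bound to all integral varifolds. The main tool is a new sharp interpolation inequality in the plane.

## 1. Introduction

Let $B\subset\mathbb R^3$ be the closed unit ball. Let $W=\frac14\int|H|^2$, where $H$ is the mean curvature vector, so that $W(S^2)=4\pi$. Denote by $w_\gamma(a)$ the infimum of $W$ over smooth, closed, connected, embedded surfaces in $B$ of genus $\gamma$ and area $a$.

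### Previous results

Müller and Röger [MR] proved that $W\ge a$ for every integral 2-varifold of mass $a$ in $B$, with equality only for integer multiples of $S^2$. They showed that $w_0(4\pi k)=4\pi k$, and their construction gives $w_0(4\pi k+\delta)\le4\pi k+C\sqrt\delta$ for small $\delta$. Their main theorem is the matching lower bound for $k=1$:
$$w_0(4\pi+\delta)\ge4\pi+C^{-1}\sqrt\delta ,$$
with an unspecified constant.

Wojtowytsch [W1] proved that $w_\gamma(4\pi k)=4\pi k$ for all $k\ge2$ and all $\gamma$. In [W2] he found the leading coefficient in the analogous problem for plane curves. Pozzetta [P] studied the related confined functional $W-\Lambda\cdot\text{area}$. To my knowledge, the constant for surfaces was unknown even for $k=1$, and no square-root lower bound was known for $k\ge2$.

### New results

Let $j=5.1356\ldots$ be the first positive zero of the Bessel function $J_2$, and let $c=-J_1(j)/j=0.0661\ldots$. Define
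$$U(r)=J_0(r)+2c+\tfrac c2(j^2-r^2)\quad(0\le r\le j),\qquad U(r)=0\quad(r\ge j),$$
and, for $\delta>0$,
$$U_\delta(r)=\frac{\varrho^2}{cj^2}\,U\Big(\frac{jr}{\varrho}\Big),\qquad \varrho=\Big(\frac{4\delta}\pi\Big)^{1/4}.$$
The *depth* of $\Sigma\subset B$ in the direction $y\in S^2$ is $d_\Sigma(y)=\max\{1-r: r\ge0,\ ry\in\Sigma\}$. We set $d_\Sigma(y)=0$ if the ray misses $\Sigma$.

**Theorem 1.** *Fix integers $k\ge1$ and $\gamma\ge0$, with $\gamma=0$ if $k=1$.*

*(a) As $\delta\downarrow0$,*
$$w_\gamma(4\pi k+\delta)=4\pi k+(\Theta+o(1))\sqrt\delta,\qquad \Theta=\frac{\sqrt\pi}{2}\,j^2=23.37\ldots$$

*(b) Let $\Sigma_n$ be admissible surfaces of area $4\pi k+\delta_n$, where $0<\delta_n\to0$, and suppose $W(\Sigma_n)=4\pi k+(\Theta+o(1))\sqrt{\delta_n}$. Then there are $y_n\in S^2$ such that*
$$\int_{S^2}\big|d_{\Sigma_n}(y)-U_{\delta_n}(\operatorname{dist}(y,y_n))\big|\,dy=o(\delta_n).$$

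The profile in (b) has integral $(1+o(1))\delta_n$. Thus almost minimizers form a single round dimple of radius $(4\delta/\pi)^{1/4}$.

**Theorem 2.** *For each $k\ge1$ there is $c_k>0$ such that every integral 2-varifold supported in $B$, with $H\in L^2$ and mass $a\in[4\pi k,4\pi k+2\pi]$, satisfies*
$$W\ge a+c_k\sqrt{a-4\pi k}.$$

No sharp constant is claimed in Theorem 2. The constant $\Theta$ comes from the following inequality.

**Theorem 3.** *Every nonnegative $v\in H^2(\mathbb R^2)\cap L^1(\mathbb R^2)$ satisfies*
$$\Big(\int|\nabla v|^2\Big)^3\le\frac{54}{\pi j^4}\Big(\int v\Big)^2\Big(\int(\Delta v)^2\Big)^2 .$$
*Equality holds exactly for $v=\alpha\,U(|x-x_0|/\ell)$ with $\alpha\ge0$, $\ell>0$, $x_0\in\mathbb R^2$.*

Theorem 3 is a second-order relative of the sharp Nash inequality of Carlen and Loss [CL]; indeed $-U'/r$ is their optimizer in $\mathbb R^4$. We prove it by a calibration combined with the total curvature of level curves. Divergence terms of the kind we use are familiar from thin-film estimates [DGG]. A different radial calibration was recently used for the buckling eigenvalue by Tang–Zhang and Dai–Sun–Zhang; see [DSZ].

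The decomposition in Section 5 is in the spirit of Simon [S2]. We do not use the De Lellis–Müller rigidity estimates on which [MR] relies, which apply only near a single sphere.

## 2. The planar inequality

Let $\mathcal C$ be the set of nonnegative functions in $H^2\cap L^1(\mathbb R^2)$. Put
$$A(v)=\int(\Delta v)^2,\qquad E(v)=\int|\nabla v|^2,\qquad M(v)=\int v.$$

### 2.1. The profile

In this subsection $0<r<j$. Since $J_2(j)=0$, we have $J_0(j)=2J_1(j)/j=-2c$. Put
$$b=c+J_1/r,\qquad g=rb.$$
The Bessel recurrences give
$$U'=-g,\qquad rb'=-J_2,\qquad rJ_1'=J_1-rJ_2,\qquad rJ_2'=rJ_1-2J_2. \tag{1}$$
Hence $b$ decreases from $c+\frac12$ to $0$, and $U$ decreases strictly from $h:=1+2c+cj^2/2$ to $0$. The function $U(|x|)$, also written $U$, is $C^2$ on $\mathbb R^2$.

On the disc of radius $j$ we have $-\Delta U=J_0+2c$ and $U+\Delta U=\frac c2(j^2-r^2)$. Integrating the second identity against $1$ and against $\Delta U$ gives $M(U)$ and $A(U)-E(U)$. The first identity gives $A(U)$, using $\int\Delta U=0$ and $\int_0^jrJ_0^2\,dr=\frac{j^2}2(J_0(j)^2+J_1(j)^2)$. The result is
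$$M(U)=M_*:=\frac{\pi cj^4}4,\qquad A(U)=4cM_*,\qquad E(U)=6cM_*. \tag{2}$$

Define
$$\Pi=\tfrac43b^2-4bJ_2+\tfrac32J_2^2+3gJ_1-\tfrac32g^2-6cU,\qquad \xi_0=g'+\tfrac13b=\tfrac43b-J_2,$$
$$p=\frac\Pi b,\qquad q=-\frac{\xi_0+p/2}{g^2},\qquad N=4cU-\frac{p^2}4-\frac89b^2 .$$
We also regard $b,g,p,q,N$ as smooth functions of the height $t=U(r)\in(0,h)$, so that $\partial_t=-g^{-1}\partial_r$.

**Lemma 4.** *We have $1+p_t+pq=2N/g^2$ and $q^2+\frac23q_t=-N/g^4$.*

*Proof.* From (1) and $cr=g-J_1$ we compute
$$r\Pi'=\tfrac{16}3bJ_2-2J_2^2-4gJ_1+3g^2. \tag{3}$$
Therefore
$$gp'+\xi_0p=r\Pi'+\tfrac43\Pi=g^2+\tfrac{16}9b^2-8cU, \tag{4}$$
which is equivalent to the first identity. Next, using $g'=\xi_0-b/3$,
$$g^4\big(q^2+\tfrac23q_t\big)=\tfrac14p^2+\tfrac13(gp'+\xi_0p)+\tfrac29\Pi+\tfrac13\xi_0J_2+\tfrac23g\xi_0'.$$
Insert (4), the definition of $\Pi$, and $g\xi_0'=\frac23bJ_2-gJ_1$. The right side becomes $\frac14p^2+\frac89b^2-4cU=-N$. ∎

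**Lemma 5.** *On $(0,j)$ we have $|p|\le\frac43b$ and $N>0$.*

*Proof.* A dot denotes differentiation with respect to $r^2/2$. We use the monotone l'Hôpital rule: if $\phi(j)=\psi(j)=0$, $\dot\psi<0$, and $\dot\phi/\dot\psi$ is monotone, then $\phi/\psi$ is monotone in the same sense and has the same limit at $j$. Indeed, $\phi/\psi$ is a weighted average of $\dot\phi/\dot\psi$ over $(r,j)$.

Put $e=J_2/r^2>0$. The recurrence and the Mittag-Leffler expansion of $J_4/J_3$ give
$$\vartheta:=\frac{rJ_2}{J_3}=6-\sum_{n\ge1}\frac{2r^2}{j_{3,n}^2-r^2},$$
where $j_{3,n}>j$ are the positive zeros of $J_3$. So $\vartheta$ is positive, decreasing, and concave in $r^2$. Moreover
$$\dot U=-b,\qquad\dot b=-e,\qquad\dot e=-J_3/r^3=-e/\vartheta,\qquad\vartheta(j)=0,\qquad\dot\vartheta(j)=-1.$$
Since $\dot b/\dot e=\vartheta$, the ratio $b/e$ is at most $6$ and decreases to $0$. Since $\dot b/(e\vartheta)^{\cdot}=1/(1-\dot\vartheta)$, the ratio $b/(e\vartheta)$ decreases to $\frac12$.

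By (3), $\dot\Pi=\frac{16}3be-Z$, where $Z=2r^2e^2+b^2-4cb$. From $r^2\dot e=b-c-4e$ we get $\dot Z=2be-12e^2$. Thus
$$\frac{\dot Z}{(2be)^{\cdot}}=\frac{6-b/e}{1+b/(e\vartheta)}$$
increases to $4$, and so does $Z/(2be)$. Now $\Pi(j)=0$ and
$$\frac{\dot\Pi}{(b^2)^{\cdot}}=\frac Z{2be}-\frac83 .$$
Hence $p/b=\Pi/b^2$ increases to $\frac43$. Its value at $r=0$ is $\frac43-\frac32\omega$, where $\omega=4ch/(c+\frac12)^2$.

The bounds $0.066<c<0.067$ and $26<j^2<27$ give $1.63<\omega<1.71$. In particular $\frac43<\omega<\frac{16}9$, and so $|p|\le\frac43b$.

Finally, $(b^2)^{\cdot}/\dot U=2e$ decreases, so $b^2/U$ decreases and $4cU\ge\omega b^2$. Therefore $N\ge(\omega-\frac49-\frac89)b^2>0$. ∎

### 2.2. The calibration

Set $I=A-E+4cM$ and
$$\mathcal R(v)=\int_{\{0<v<h\}}N(v)\Big(1-\frac{|\nabla v|^2}{g(v)^2}\Big)^2dx\ \ge0.$$

**Proposition 6.** *If $v\in\mathcal C$ and $\max v=h$, then $I(v)\ge I(U)+\mathcal R(v)$.*

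*Proof.* First let $0\le v\in C_c^\infty$ with $\max v<h$. Fix $0<\varepsilon<h-\max v$, and evaluate $b,g,p,q,N$ at the height $t=v(x)+\varepsilon$. Put $X=|\nabla v|^2$ and
$$\mathcal L=(\Delta v)^2-X+4ct-\tfrac43\det D^2v-\operatorname{div}\big[(p+\tfrac23qX)\nabla v\big].$$
The last two terms integrate to zero over $\mathbb R^2$. Since $D^2v=0$ a.e. on $\{\nabla v=0\}\supset\{v=0\}$,
$$\int_{\{v>0\}}\mathcal L=I(v)+4c\varepsilon|\{v>0\}|.$$
For the same reason, $\mathcal L=4ct\ge N$ a.e. on $\{\nabla v=0\}$.

Where $\nabla v\ne0$, write $D^2v$ in an orthonormal frame whose first vector is parallel to $\nabla v$. Put $\zeta=-v_{22}$ and $\xi=-v_{11}+\zeta/3$. Then
$$(\Delta v)^2-\tfrac43\det D^2v=\xi^2+\tfrac89\zeta^2+\tfrac43v_{12}^2,$$
$$-\operatorname{div}\big[(p+\tfrac23qX)\nabla v\big]=p\xi+\tfrac23p\zeta+2qX\xi-p_tX-\tfrac23q_tX^2.$$
By Lemma 4,
$$\mathcal L=\Big(\xi+\frac p2+qX\Big)^2+\frac43v_{12}^2+N\Big(1-\frac X{g^2}\Big)^2+\frac89(\zeta^2+b^2)+\frac23p\zeta. \tag{5}$$
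By Lemma 5, $\lambda:=\frac{16}9b+\frac23p$ is positive and bounded, and
$$\tfrac89(\zeta^2+b^2)+\tfrac23p\zeta\ \ge\ \tfrac{16}9b|\zeta|+\tfrac23p\zeta\ \ge\ \lambda\,\zeta_+ . \tag{6}$$

The quotient $\zeta/|\nabla v|$ is the curvature of the level curve, viewed as the boundary of the superlevel set. For each regular value in $(0,\max v)$, the outer boundary of a component of the superlevel set has total curvature $2\pi$. By Sard's theorem and the coarea formula,
$$\int_{\{\nabla v\neq0\}}\lambda\,\zeta_+\,dx\ge2\pi\int_\varepsilon^{\varepsilon+\max v}\lambda(t)\,dt.$$
Integrate (5) and let $\varepsilon\to0$. Fatou's lemma gives
$$I(v)\ge2\pi\int_0^{\max v}\lambda\,dt+\mathcal R(v). \tag{7}$$

Any $v\in\mathcal C$ with $\max v=h$ is a limit of such functions in $H^2\cap L^1$, hence also uniformly. By Fatou's lemma again, (7) holds for this $v$.

Finally, take $v=U$ and $\varepsilon=0$ on $0<r<j$. Then $\xi=\xi_0$, $\zeta=b$, $X=g^2$ and $v_{12}=0$, so (5) reads $\mathcal L=\lambda b$. The field $(p+\frac23qg^2)\nabla U$ tends to zero as $r\to0$ and as $r\to j$, and $\int\det D^2U=0$. Hence
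$$I(U)=2\pi\int_0^j\lambda\,b\,r\,dr=2\pi\int_0^h\lambda\,dt .\qquad∎$$

### 2.3. Proof of Theorem 3 and convergence of optimizing sequences

Call $v\in\mathcal C\setminus\{0\}$ *normalized* if
$$v(0)=\max v=h,\qquad A(v)=\frac{4c}{M_*}M(v)^2=\frac{16}{\pi j^4}M(v)^2.$$
This can be arranged by dilation, multiplication and translation. These operations preserve the quotient $E^3/(A^2M^2)$.

For normalized $v$, the claimed inequality reads $E\le\frac32A$. Proposition 6 and $I(U)=2cM_*$ give
$$\tfrac32A-E=I(v)-I(U)+\frac{2c}{M_*}(M-M_*)^2\ \ge\ \mathcal R(v)+\frac{2c}{M_*}(M-M_*)^2. \tag{8}$$
This proves the inequality. By (2), $U$ gives equality.

We claim that **every normalized optimizing sequence $v_n$ converges to $U$ in $L^1$**. Applied to constant sequences, this also settles the equality case.

For such a sequence the left side of (8) is $o(M(v_n)^2)$. Hence $M(v_n)\to M_*$ and $\mathcal R(v_n)\to0$, and $v_n$ is bounded in $H^2$. Along a subsequence, $v_n\to v$ locally uniformly and $\nabla v_n\to\nabla v$ a.e.

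Since $N>0$, Fatou's lemma gives $|\nabla v|=g(v)$ a.e. on $\{0<v<h\}$. The continuous function $(U|_{[0,j]})^{-1}\circ v$ is therefore locally 1-Lipschitz wherever its value lies in $(0,j)$, and hence 1-Lipschitz on $\mathbb R^2$. It vanishes at the origin, so $v\ge U$.

Thus $\int(U-v_n)_+\to0$. Together with $M(v_n)\to M(U)$, this proves the claim. ∎

**Corollary 7.** *Let $F=\frac12E-2M$ and $\kappa=1/(4\pi j^4)$. Then $F\le\kappa A^2$ on $\mathcal C$, and*
$$F(U_\delta)=\kappa A(U_\delta)^2=M(U_\delta)=\delta.$$
*If $F(v_n)\sim\kappa A(v_n)^2\sim\delta_n>0$, then $\|v_n-U_{\delta_n}(|\cdot-x_n|)\|_{L^1}=o(\delta_n)$ for suitable $x_n$.*

*Proof.* Theorem 3 and the AM–GM inequality give
$$\tfrac12E\le3(\kappa A^2M^2)^{1/3}\le\kappa A^2+2M.$$
The values at $U_\delta$ follow from (2).

For $v_n$, both inequalities have defect $o(\delta_n)$. This forces $M(v_n)\sim\delta_n$ and $E(v_n)\sim6\delta_n$, so $v_n$ is optimizing. Write $v_n=\alpha_n\tilde v_n((\cdot-x_n)/\ell_n)$ with $\tilde v_n$ normalized. Then $\tilde v_n\to U$ in $L^1$ and $E(\tilde v_n)\to E(U)$. Comparing $M$ and $E$ gives $\alpha_n\sim\ell_n^2/c$ and $\pi(j\ell_n)^4/4\sim\delta_n$, as required. ∎

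## 3. Varifolds: proof of Theorem 2

Let $\mu$ be an integral 2-varifold in $B$ with mass $a$ and $H\in L^2$. By Brakke's theorem [B, 5.8], $H$ is normal a.e. Put
$$u=\tfrac12(1-|x|^2),\qquad V=H+2x^\perp,\qquad f=2+x\cdot H,$$
$$\mathcal M=\int u\,d\mu,\qquad\mathcal E=\int|\nabla u|^2d\mu.$$
Here $\nabla u=-x^\top$ is the tangential gradient, so
$$\sigma:=1-|x^\perp|^2=2u+|\nabla u|^2\in[0,1].$$
Testing the first variation with $\phi(x)x$ gives $\int\nabla u\cdot\nabla\phi\,d\mu=\int f\phi\,d\mu$. The choice $\phi=1$ yields the identity of [MR]:
$$s^2:=W-a=\int\big(\tfrac14|V|^2+\sigma\big)d\mu=\tfrac14\|V\|_2^2+2\mathcal M+\mathcal E. \tag{9}$$
Also
$$f=x^\perp\cdot V+2\sigma. \tag{10}$$
By Cauchy–Schwarz, $f^2\le|V|^2+4\sigma$, and so $\|f\|_2\le2s$.

**Lemma 8.** *If $s$ is sufficiently small, then $\sup_{\operatorname{spt}\mu}u\le C(s^2\mathcal M)^{1/3}$ and $\mathcal E\le C(s^2\mathcal M)^{2/3}$.*

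*Proof.* Since $\mathcal E=\int fu\,d\mu\le2s(\mathcal M\sup u)^{1/2}$, it suffices to prove the first bound. We may assume $\mathcal M>0$, and we use Stampacchia's truncation method.

For $t\ge t_0:=(s^2\mathcal M)^{1/3}$ put $\phi=(u-t)_+$ and $m=\mu\{u>t\}$. Then $m\le\mathcal M/t_0\le s^{2/3}$, so $\|H\|_{L^2(\{u>t\})}\le2s+2s^{1/3}$.

We can therefore absorb the curvature term in the Michael–Simon inequality $\|\phi\|_2\le C\int(|\nabla\phi|+|H|\phi)\,d\mu$ [S1, §18]. This gives
$$\|\phi\|_2^2\le Cm\|\nabla\phi\|_2^2=Cm\int f\phi\,d\mu\le Cms\|\phi\|_2.$$
Thus $\psi(t):=\int(u-t)_+d\mu\le Csm^{3/2}$, while $\psi'=-m$ a.e. Hence $(\psi^{1/3})'\le-C^{-1}s^{-2/3}$ as long as $\psi>0$. Since $\psi(t_0)\le\mathcal M$, the function $\psi$ vanishes for $t\ge Ct_0$. ∎

**Proposition 9.** *Let $a=4\pi k+\delta$ with $0\le\delta\le2\pi$. If $s$ is sufficiently small, then, with $C=C(k)$,*
$$\delta+\mathcal M+\mathcal E\le Cs^4,\qquad\sup_{\operatorname{spt}\mu}u\le Cs^2. \tag{11}$$

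This implies Theorem 2, which is trivial when $s$ is bounded away from zero.

*Proof.* By Lemma 8, $|x|\ge\frac12$ on the support. The radial projection $P(x)=x/|x|$ has tangential Jacobian
$$\mathcal J=\frac{|x^\perp|}{|x|^3}=\frac1{|x|^2}\sqrt{1-\frac{|\nabla u|^2}{|x|^2}}. \tag{12}$$
Let $\rho=P_\#(|x|^{-2}\mu)$. By the area formula,
$$\rho=n(y)\,dy+\rho',$$
where $n$ is integer-valued, $\rho'\ge0$, and $\rho'(S^2)\le C\mathcal E$. Moreover $a+2\mathcal M\le\rho(S^2)\le a+C\mathcal M$. So the mean $\bar\rho=\rho(S^2)/4\pi$ is less than $k+\frac34$.

*An equation for $\rho$.* Let $Y$ be a smooth tangent field on $S^2$, and put $\tilde Y(x)=|x|^{-1}Y(Px)$. Let $\nu'$ be the part of the unit normal orthogonal to $x$, so $|\nu'|=|\nabla u|/|x|$. The first variation formula for $\tilde Y$ reads
$$\int\Big[\frac{\operatorname{div}Y-\nu'\cdot\nabla_{\nu'}Y}{|x|^2}+\Big(H+\frac{2x^\perp}{|x|^2}\Big)\cdot\tilde Y\Big]d\mu=0.$$
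The last product is bounded by $C(|V|+u)|\nabla u||Y|$. Hence there are a tensor-valued measure $T$ and a vector-valued measure $G$ on $S^2$ such that
$$\int\operatorname{div}Y\,d\rho=\int\nabla Y:dT+\int Y\cdot dG,\qquad\|T\|+\|G\|^2\le C\mathcal E. \tag{13}$$
Here $\|\cdot\|$ denotes total variation.

*A maximal estimate.* Write $D(y,r)$ for geodesic discs and $d=\operatorname{dist}(y,\cdot)$. For $r\le1$ choose a smooth probability density $\phi_{y,r}=\phi_r(d)$, supported in $D(y,2r)$, that is at most $Cr^{-2}$ everywhere and at least $C^{-1}r^{-2}$ on $D(y,r)$.

Apply (13) to $Y=\nabla\Delta^{-1}(\phi_{y,r}-\frac1{4\pi})$. By radial symmetry, outside $D(y,2r)$ this field equals $\nabla\mathcal G_y=\frac1{4\pi}\cot(d/2)\nabla d$, where $\mathcal G_y$ is the Green function. Inside, $|Y|\le C/d$ and $|\nabla Y|\le Cr^{-2}$. Therefore
$$\int\phi_{y,r}\,d\rho-\bar\rho\le\Big|\int_{\{d>2r\}}\nabla^2\mathcal G_y:dT\Big|+\frac{C\,|T|(D(y,2r))}{r^2}+C\int d^{-1}\,\mathrm d|G| .$$

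The kernel $\nabla^2\mathcal G_y$ is that of the $L^2$-bounded Calderón–Zygmund operator $\Delta^{-1}\operatorname{div}\operatorname{div}$. Its maximal truncation maps finite measures to weak $L^1$, as does the Hardy–Littlewood maximal operator [St, Ch. I]. The potential with kernel $1/d$ maps finite measures to weak $L^2$. So the open set
$$O=\Big\{y:\ \sup_{r\le1}\int\phi_{y,r}\,d\rho>\bar\rho+\tfrac14\Big\}$$
has area $|O|\le C(\|T\|+\|G\|^2)\le C\mathcal E$. In particular $O\neq S^2$.

*Conclusion.* For $y\notin O$ we have $\rho(D(y,r))\le Cr^2$ for all $r$. By Vitali's lemma, there are disjoint open discs $D(y_i,r_i)\subset O$, with $r_i=\operatorname{dist}(y_i,O^c)$, whose fivefold enlargements cover $O$. Each enlargement lies in a disc of radius $6r_i$ centred outside $O$. Hence
$$\rho(O)\le C\sum r_i^2\le C|O|\le C\mathcal E.$$
By Lebesgue differentiation, $n\le\bar\rho+\frac14<k+1$ a.e. outside $O$. Since $n$ is an integer, $n\le k$ there. Thus $\rho(S^2)\le4\pi k+C\mathcal E$, and Lemma 8 gives
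$$\delta+2\mathcal M\le C\mathcal E\le C(s^2\mathcal M)^{2/3}.$$
Since $\delta\ge0$, this implies $\mathcal M\le Cs^4$, and (11) follows. ∎

## 4. The upper bound in Theorem 1

We follow the constructions of [MR, W1], using the optimal profile.

Let $0\le v\in C_c^\infty(\mathbb R^2)$ with $F(v)>0$. Using normal coordinates at a point of $S^2$, let $S_t$ be the radial graph of $R=1-t^2v(\cdot/t)$. Its area element is $R\sqrt{R^2+|\nabla R|^2}$. On the perturbed region its scalar mean curvature is $2+(\Delta v)(\cdot/t)+O(t)$. Since $\int\Delta v=0$,
$$|S_t|=4\pi+t^4F(v)+o(t^4),\qquad W(S_t)=4\pi+\tfrac14t^2A(v)+o(t^2).$$
For small $\delta$ we can thus choose $t\sim(\delta/F(v))^{1/4}$ with $|S_t|>4\pi+\delta$. If $k=1$, we use the surface $S_t$.

If $k\ge2$, take the spheres of radii $1,1-\eta,\dots,1-(k-2)\eta$ together with $(1-(k-1)\eta)S_t$, and join them by necks. The model neck is the catenoid $|x_3|=\operatorname{arcosh}r$, interpolated by a cutoff on $L\le r\le2L$ to the planes $|x_3|=\operatorname{arcosh}2L$. There $|H|\le CL^{-2}$, so its energy is at most $CL^{-2}$.

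Scale the model so that its two planes are at distance $\eta$. Insert it between consecutive spheres of mean radius $r_0$ by the map $(x',x_3)\mapsto(r_0+x_3)\exp_y(x')$. After rescaling by $1/\eta$, this map converges smoothly to an isometry as $\eta\to0$. So the area of the inserted piece tends to $0$, and its energy tends to that of the model.

Insert $k-1+\gamma$ necks at distinct points $y$ away from the dimple, with at least one between each consecutive pair of spheres. The result is embedded, connected, and of genus $\gamma$. For $L$ large and then $\eta$ small, its area exceeds $4\pi k+\delta$ and its energy is at most $4\pi(k-1)+W(S_t)+\delta$.

In both cases, shrink the surface to area $4\pi k+\delta$. This preserves $W$ and the confinement. Hence
$$\limsup_{\delta\downarrow0}\frac{w_\gamma(4\pi k+\delta)-4\pi k}{\sqrt\delta}\le\frac{A(v)}{4\sqrt{F(v)}}.$$
Let $v\to U_1$ in $H^2\cap L^1$. By Corollary 7, the right side tends to $1/(4\sqrt\kappa)=\Theta$.

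## 5. The lower bound in Theorem 1

Consider a sequence of admissible surfaces $\Sigma$ of genus $\gamma$ and area $4\pi k+\delta$, with $0<\delta\to0$ and $s\to0$. By Section 4, this covers almost minimizers. We suppress the index of the sequence and prove
$$\delta\le(16\kappa+o(1))\,s^4. \tag{14}$$
Since $16\kappa=\Theta^{-2}$ and $W-4\pi k=s^2+\delta$, this completes the proof of Theorem 1(a).

We may pass to subsequences. Constants depend only on $k$ and $\gamma$, and we use (11) throughout. Put $\beta=\int_\Sigma|\nabla u|^4\le\mathcal E\le Cs^4$.

### Step 1. Decomposition into sheets

By Gauss–Bonnet, the second fundamental form satisfies $\int|\mathrm{II}|^2=4W-8\pi(1-\gamma)\le C$. Also $|\nabla^2u|\le C(1+|\mathrm{II}|)$, and the set $\{|\nabla u|>\frac18\}$ has area at most $C\beta$.

By the coarea formula and Cauchy–Schwarz, there is a regular value $t\in(\frac18,\frac14)$ of $|\nabla u|$ such that $K=\{|\nabla u|\ge t\}$ satisfies
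$$\operatorname{length}(\partial K)+\int_K|H|\le C\beta^{1/2}.$$
Every compact connected surface $K'\subset\mathbb R^3$ with boundary obeys
$$\operatorname{diam}K'\le C\Big(\operatorname{length}(\partial K')+\int_{K'}|H|\Big).$$
This inequality is due to Menne and Scharrer; see [Mi, Theorem 1.1].

Applying it to the components of $K$, we cover $P(K)$ by the interiors of finitely many closed discs $D_l=D(y_l,r_l)$, $1\le l\le L$, with
$$\sum_lr_l\le C\beta^{1/2}\le Cs^2.$$
Two intersecting discs lie in one disc whose radius is the sum of their radii. After finitely many such mergers, the $D_l$ are disjoint.

Let $\Omega=S^2\setminus\bigcup_l\operatorname{int}D_l$, which is connected. Over $\Omega$ we have $|\nabla u|<\frac14$, so $P|_\Sigma$ is a finite covering there. Since $\Sigma$ is embedded, each fibre is strictly ordered by $u$, and so the covering is trivial.

We obtain disjoint radial graphs $\Sigma_1,\dots,\Sigma_{k'}$ over $\Omega$, with $k'\le C$ by the area bound. Let $u_i:\Omega\to[0,\infty)$ be the value of $u$ on $\Sigma_i$. The metric of $\Sigma_i$ is
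$$R^2\big(g_{S^2}+R^{-4}du_i\otimes du_i\big),\qquad R^2=1-2u_i. \tag{15}$$
In particular, $|\nabla u_i|\le1$, and $|\nabla u_i|$ is comparable to $|\nabla u|$.

Put $\Sigma^l=\Sigma\cap P^{-1}(D_l)$ and $\Sigma^*=\bigcup_l\Sigma^l$. The boundary of $\Sigma^l$ consists of $k'$ circles $\Gamma_{il}\subset\Sigma_i$, each of length at most $Cr_l$. On $\Sigma^l$, the field $x-(x\cdot y_l)y_l$ has length at most $r_l$ and tangential divergence at least $1$. The divergence theorem gives $|\Sigma^l|\le Cr_l^2+Cr_l|\Sigma^l|^{1/2}$. Hence
$$|\Sigma^*|\le C\sum_l r_l^2\le C\beta,\qquad\int_{\Sigma^*}|f|\le Cs^3. \tag{16}$$

Now $k'|\Omega|=\int_{\Sigma\setminus\Sigma^*}\mathcal J=4\pi k+o(1)$, so $k'=k$. By (12),
$$\mathcal J\ge1+2u-\tfrac12|\nabla u|^2-C\big(u|\nabla u|^2+|\nabla u|^4\big).$$
Integrating over $\Sigma\setminus\Sigma^*$ and using $|\Omega|\le4\pi$, we obtain
$$\delta\le\tfrac12\mathcal E-2\mathcal M+C\beta+o(s^4). \tag{17}$$

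Call $l$ a *neck* if some component of $\Sigma^l$ has more than one boundary circle. Since $\Sigma$ is connected, each component has nonempty boundary, and hence Euler characteristic at most $1$. So $\chi(\Sigma^l)\le k$ for all $l$, and $\chi(\Sigma^l)\le k-1$ for necks. From
$$2-2\gamma=k(2-L)+\sum_l\chi(\Sigma^l)$$
we see that there are at most $2(k+\gamma-1)$ necks.

### Step 2. The sheets decouple

Extend $u_i$ into each $D_l$ linearly along radii, taking the boundary mean as the value at the centre. Then $u_i$ is Lipschitz on $S^2$, with $|\nabla u_i|\le C$ and $0\le u_i\le Cs^2$. Since $\mathcal J\le1+Cs^2$,
$$\sum_i\int_{S^2}u_i\le\mathcal M+o(s^4),\qquad\|\nabla u_i\|_2\le Cs^2,\qquad\|u_i\|_2\le Cs^3. \tag{18}$$

Let $f_i$ be the value of $f/\mathcal J$ on $\Sigma_i$, regarded as a function on $\Omega$ and extended by zero. On the sheets, $\mathcal J\ge|x^\perp|\ge\frac12$, so (10) gives $|f|/\sqrt{\mathcal J}\le|V|+C\sigma$. We have $\|V\|_2\le2s$ and $\|\sigma\|_2\le Cs^2$. Using also (16) and $\mathcal E=\int_\Sigma fu$, we get
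$$\sum_i\|f_i\|_2^2\le4s^2+o(s^2),\qquad\sum_i\int_{S^2}f_iu_i=\mathcal E+o(s^4). \tag{19}$$

For Lipschitz $\phi$ on $S^2$ put $[\phi]=\|\phi\|_\infty+s\|\nabla\phi\|_\infty$. We claim that there is $\eta\to0$, independent of $\phi$, such that
$$\Big|\int_{S^2}(\nabla u_i\cdot\nabla\phi-f_i\phi)\Big|\le\eta\,s^2\,[\phi]. \tag{20}$$

Let $m_{il}$ be the flux of $\nabla u$ out of $\Sigma_i$ through $\Gamma_{il}$. Then $|m_{il}|\le Cr_l$. Test $-\Delta_\Sigma u=f$ on $\Sigma_i$ with $\phi\circ P$, and make the following three changes, each at a cost of at most $Cs^4\|\nabla\phi\|_\infty$.

- Replace the Dirichlet form of (15) by that of $S^2$. By conformal invariance, the integrands differ by at most $C|\nabla u_i|^3|\nabla\phi|$.
- Add the integrals of $\nabla u_i\cdot\nabla\phi$ over the discs $D_l$.
- Replace $\phi$ by $\phi(y_l)$ in the boundary integral over $\Gamma_{il}$.

If $l$ is not a neck, then $\Gamma_{il}$ is the whole boundary of a component of $\Sigma^l$, and $m_{il}$ is the integral of $f$ over that component. By (16), the absolute values of these fluxes sum to at most $Cs^3$. Therefore
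$$\int_{S^2}(\nabla u_i\cdot\nabla\phi-f_i\phi)=\sum_{l\text{ neck}}m_{il}\,\phi(y_l)+O(s^3[\phi]). \tag{21}$$

Pass to a subsequence along which the number of necks is constant and, for any two necks, $\operatorname{dist}(y_l,y_{l'})/s$ converges in $[0,\infty]$. Group the necks into *clusters*, two necks being in the same cluster when this limit is $0$.

Fix a cluster, one of its centres $y$, and a small $\theta>0$. Let $\phi$ be the logarithmic cutoff that equals $1$ on $D(y,\theta^2s)$ and $0$ outside $D(y,\theta s)$. Eventually $\phi=1$ at the centres of this cluster and $\phi=0$ at all other neck centres. Moreover
$$\|\nabla\phi\|_2\le C|\log\theta|^{-1/2},\qquad\|\phi\|_2\le C\theta s,\qquad[\phi]\le C_\theta.$$
By (18), (19) and (21),
$$\Big|\sum_{l\in\text{cluster}}m_{il}\Big|\le Cs^2\big(|\log\theta|^{-1/2}+\theta\big)+C_\theta s^3 .$$
Since $\theta$ is arbitrary, each cluster has total flux $o(s^2)$. Each cluster also has diameter $o(s)$, and $|m_{il}|\le Cs^2$. So the sum in (21) is $o(s^2)[\phi]$, uniformly in $\phi$. This proves (20).

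### Step 3. Smoothing

We may assume $\eta\ge s$. Put $\varepsilon=\eta^{1/3}$, let $\mathcal S=\exp(\varepsilon^2s^2\Delta)$ be the heat operator on $S^2$, and set $v_i=\mathcal Su_i$. Then $v_i\ge0$ and $\int v_i=\int u_i$. We use the standard bounds
$$\|\mathcal S\psi\|_\infty\le\frac{C\|\psi\|_2}{\varepsilon s},\qquad\|\nabla\mathcal S\psi\|_\infty\le\frac{C\|\psi\|_2}{\varepsilon^2s^2},\qquad\|\mathcal S\psi-\psi\|_2\le\varepsilon s\|\nabla\psi\|_2 .$$
Taking $\phi=\mathcal S\psi$ in (20) gives, by duality, $\|\Delta v_i+\mathcal Sf_i\|_2\le C\varepsilon s$. With (18), it follows that
$$\int|\nabla v_i|^2=\int f_i\,\mathcal S^2u_i+O(\varepsilon s^4)=\int f_iu_i+O(\varepsilon s^4).$$
By (19), we conclude that
$$\sum_i\|\Delta v_i\|_2^2\le4s^2+o(s^2),\qquad\sum_i\|\nabla v_i\|_2^2=\mathcal E+o(s^4),\qquad\|v_i-u_i\|_2=o(s^3). \tag{22}$$

### Step 4. The quartic term is negligible

Fix $\tau\in(0,\frac18)$ and let $\Omega_i=P(\Sigma_i\cap\{|\nabla u|\le\tau\})$. Then $|S^2\setminus\Omega_i|\le C\tau^{-2}s^4$. We also have $\|\nabla\mathcal Sv_i\|_\infty\le Cs/\varepsilon^2\to0$ and $\|\nabla\mathcal Sv_i\|_2\le\|\nabla v_i\|_2$. Hence
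$$\|\nabla v_i\|_2^2=\int\nabla u_i\cdot\nabla\mathcal Sv_i\le\frac12\int_{\Omega_i}|\nabla u_i|^2+\frac12\|\nabla v_i\|_2^2+o(s^4).$$
Sum over $i$ and use (15) and (22). This gives
$$\mathcal E\le(1+C\tau^2)\int_{\{|\nabla u|\le\tau\}}|\nabla u|^2+o(s^4).$$
Since $|\nabla u|\le1$, it follows that
$$\beta\le\tau^2\mathcal E+\int_{\{|\nabla u|>\tau\}}|\nabla u|^2\le C\tau^2s^4+o(s^4).$$
As $\tau$ is arbitrary, $\beta=o(s^4)$, and (17) becomes
$$\delta\le\tfrac12\mathcal E-2\mathcal M+o(s^4). \tag{23}$$

### Step 5. Transfer to the plane

Fix a small $\tau>0$. By Vitali's covering theorem, there are finitely many disjoint discs of radius at most $\tau$, and smooth cutoffs $0\le\chi_\alpha\le1$ supported in them, such that $\chi=\sum_\alpha\chi_\alpha$ equals $1$ on an open set of area at least $4\pi(1-\tau)$.

By averaging over $SO(3)$, we can rotate this configuration so that this open set carries at least the fraction $1-\tau$ of $\sum_i\int|\nabla v_i|^2$. By (18),
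$$\|\Delta(\chi v_i)\|_2\le\|\Delta v_i\|_2+C_\tau s^2.$$

Transfer each $\chi_\alpha v_i$ to $\mathbb R^2$ by a stereographic chart centred at the centre of its disc. The conformal factor is $1+O(\tau^2)$ on that disc. So $E$ is unchanged, while $A$ and $M$ change by factors $1+O(\tau^2)$.

Now let $\tau\to0$ sufficiently slowly along the sequence. By (18) and (22), we obtain finite families of functions $z\in\mathcal C$ with
$$\sum_zE(z)\ge\mathcal E-o(s^4),\qquad\sum_zM(z)\le\mathcal M+o(s^4),\qquad\sum_zA(z)\le4s^2+o(s^2). \tag{24}$$
By (23) and Corollary 7,
$$\delta\le\sum_zF(z)+o(s^4)\le\kappa\sum_zA(z)^2+o(s^4)\le16\kappa s^4+o(s^4). \tag{25}$$
This is (14), and Theorem 1(a) is proved. ∎

## 6. The shape of almost minimizers

We prove Theorem 1(b). It suffices to show that every subsequence has a further subsequence along which the conclusion holds. We may therefore use Section 5.

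By assumption, $\delta\sim16\kappa s^4$. Since $\sum A(z)^2\le\max A(z)\cdot\sum A(z)$, (24) and (25) show that one function $z_0$ has $A(z_0)\sim4s^2$, while the others satisfy $\sum_{z\ne z_0}A(z)=o(s^2)$. By Theorem 3 and Hölder's inequality,
$$\sum_{z\ne z_0}E(z)\le C\Big(\sum_{z\neq z_0}A(z)\Big)^{2/3}\Big(\sum_zM(z)\Big)^{2/3}=o(s^4).$$
So (23) and (24) give
$$\delta\le F(z_0)-2\big(\mathcal M-M(z_0)\big)+o(\delta).$$
On the other hand, $F(z_0)\le\kappa A(z_0)^2\sim\delta$ and $M(z_0)\le\mathcal M+o(\delta)$. Hence $F(z_0)\sim\delta$ and $\mathcal M=M(z_0)+o(\delta)$.

By Corollary 7, $z_0$ lies within $o(\delta)$ in $L^1$ of a translate of $U_\delta$. In particular $\mathcal M\sim\delta$.

Suppose that $z_0$ comes from $\chi_\alpha v_i$. The supports of $z_0$ and of this translate meet, so both shrink to the origin of the chart, where the chart is asymptotically isometric. Thus there are $y_n\in S^2$ such that $\Phi=U_\delta(\operatorname{dist}(\cdot,y_n))$ satisfies
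$$\|\chi_\alpha v_i-\Phi\|_{L^1(S^2)}=o(\delta),\qquad\int_{S^2}\Phi\sim\delta.$$
The support of $\Phi$ has area $O(s^2)$, and $\chi_\alpha v_i\le v_i$. So the last estimate in (22) gives $\int(\Phi-u_i)_+=o(\delta)$.

On $\Omega$ we have $u_i\le d_\Sigma\le(1+Cs^2)\sum_{i'}u_{i'}$. The complement of $\Omega$ has area $O(s^4)$, and there $u_i$ and $d_\Sigma$ are both $O(s^2)$. Consequently
$$\int(\Phi-d_\Sigma)_+=o(\delta),\qquad\int d_\Sigma\le\mathcal M+o(\delta)=\int\Phi+o(\delta).$$
Since $|d_\Sigma-\Phi|=2(\Phi-d_\Sigma)_++(d_\Sigma-\Phi)$, we conclude that $\|d_\Sigma-\Phi\|_{L^1(S^2)}=o(\delta)$. ∎
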